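\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Cx{\mathbb C}
\newcommand\E{\mathcal E}
\newcommand\jet{\mathbf f}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\om{\omega}
\newcommand\vp{\varphi}
\newcommand\la{\lambda}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
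\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A $C^3$ Whitney extension theorem on the Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On $\ell_2$, Whitney's condition guarantees neither a $C^3$-smooth extension of a real jet (J.~C. Wells) nor a $C^2$-smooth extension of a vector-valued jet (M.~Johanis).
We give a necessary and sufficient condition in both cases.
A real $3$-jet on an arbitrary closed set extends if and only if it extends from every convergent sequence, or equivalently if Whitney's inequalities hold for finite sums of Taylor remainders.
The sequential criterion holds also for $2$-jets with values in any dual Banach space.
The proof rests on two approximation theorems.
For every $k$, a Banach space valued mapping on $\ell_2$ with a Lipschitz $(k-1)$th derivative is a uniform limit of $C^k$-smooth mappings with equi-bounded $k$th derivatives.
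Further, Whitney's theorem on flat functions holds in the fine topology of $C^3(\ell_2)$, although the cut-off functions used in its classical proof do not exist.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of H.~Whitney \cite{Wh1}, a $k$-jet on a closed subset of $\R^n$ comes from a $C^k$-smooth function exactly when its Taylor remainders are small.
We refer to this two-point condition as (W$_k$).
In infinite dimension the first-order theory is well developed.
J.~C. Wells \cite{We} proved the $C^{1,1}$ version on Hilbert spaces (see also \cite{ALM}), and for the $C^1$ version we refer to \cite{JZ}, \cite{Wa} and the references there.

In higher orders the results go in the opposite direction.
Wells showed in the same paper that (W$_3$) is not sufficient on $\ell_2$.
M.~Johanis \cite[Corollary~15, Theorem~23]{J} extended this to all infinite-dimensional Banach spaces and proved that (W$_2$) is not sufficient for mappings into, for instance, $\ell_2$.
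The source of the scalar counterexamples is that two sets at a positive distance need not be separated by a function with a bounded third derivative \cite[Theorem~13]{J}.
This defeats Whitney's method as well as his condition, and it leaves open which jets do extend.

We answer this question on $\ell_2$ for real $3$-jets and for $2$-jets with values in a dual space (Theorem~\ref{t:main}):
\emph{such a jet on a closed set has a $C^k$-smooth extension if and only if its restriction to every convergent sequence has one.}
When an extension exists, the least possible bound on its $k$th derivative is determined by the finite subsets, up to an absolute constant.
For real jets the criterion can be written as a system of inequalities (W$_k^\Sigma$), obtained from (W$_k$) by allowing finite sums of Taylor remainders in place of single ones (Theorem~\ref{t:sums}).
As far as we know, this is the first extension theorem of order three for arbitrary closed sets in an infinite-dimensional space.
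As a by-product, the question about real $2$-jets in \cite[Problem~18]{J} has a positive answer (Corollary~\ref{c:C2}).

The necessary and sufficient conditions that we obtain for mappings from $\ell_2$ into $Y$ are as follows:
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
smoothness & $C^2$ & $C^1$, $C^2$ & $C^3$ & $C^k$, $k\in\N$\\
\hline
$Y$ & injective & dual & $\R$ & dual\\
\hline
criterion & (W$_2$) & sequences & sequences; (W$_3^\Sigma$) & finite sets, common radii\\
\hline
reference & Cor.~\ref{c:C2} & Th.~\ref{t:main} & Th.~\ref{t:main}, \ref{t:sums} & Th.~\ref{t:allk}\\
\hline
\end{tabular}
\end{center}
The criterion in the last column is not local.
We do not know whether the sequential one remains valid for $k\ge4$.

There are two obstacles to overcome.
First, passing from finite sets to infinite ones by compactness yields only mappings with a Lipschitz $(k-1)$th derivative, and we cannot smooth them by a convolution.
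The regularisation of J.-M. Lasry and P.-L. Lions \cite{LL} stops at $C^{1,1}$, while N.~Moulis \cite{M} needs $2k-1$ derivatives in order to control $k$ of them.
In Section~\ref{s:smooth} we pass from $C^{k-1,1}$ to $C^k$ with control of the $k$th derivative, for every $k$ and every target space (Theorem~\ref{t:smooth}).

Second, approximate extensions of increasing quality have to be joined near the closed set, and for $k=3$ there are no cut-off functions to do it with.
In Section~\ref{s:flat} we replace the multiplication by a cut-off function with a non-linear operation, an average of Moreau envelopes whose parameter runs over the unit circle in~$\Cx$.
This also shows that a $C^3$-smooth function on $\ell_2$ whose $3$-jet vanishes on a closed set is a fine $C^3$ limit of functions vanishing near that set (Theorem~\ref{t:flat}).
On $\R^n$ this is the basic case of Whitney's theorem on ideals \cite{Wh2}; cf.\ \cite{G} for infinite-dimensional results in topologies of compact convergence.

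\section{Basic definitions and auxiliary statements}

Throughout, $X$ is the real space $\ell_2$, $Y$ is a real Banach space, $k\in\N$, $A\subset X$ is non-empty and closed, and $\Omega\subset X$ is open.
Derivatives are Fréchet derivatives, polynomials are continuous, and $U(x,r)$ is an open ball.
The letter $C$ stands for constants that depend only on $k$ and may change from line to line.
We fix a non-increasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,+\infty)$.

A \emph{$k$-jet} on $A$ is a family $\jet=(f_0,\dots,f_k)$, where $f_j(x)$, $x\in A$, is a symmetric continuous $j$-linear mapping from $X^j$ to $Y$.
Its Taylor polynomial at $a\in A$ is $T_a(x)=\sum_{j=0}^k\frac1{j!}f_j(a)[(x-a)^j]$, where $v^j$ means $v$ repeated $j$ times.
A $C^k$-smooth mapping $F$ \emph{extends $\jet$ from} $S\subset A$ if $D^jF=f_j$ on $S$ for $j\le k$.
We call $\jet$ \emph{extendable} if some $F\in C^k(X;Y)$ extends it from $A$.

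Let $\E^k(\Omega;Y)$ be the space of $C^{k-1}$-smooth mappings with a locally Lipschitz $(k-1)$th derivative.
For $g\in\E^k(\Omega;Y)$ we put
\[
|g|_j(x)=\norm{D^jg(x)}\quad(j<k),\qquad
|g|_k(x)=\lim_{r\to0+}\Lip\bigl(D^{k-1}g|_{U(x,r)}\bigr),\qquad
\osc g(x)=\inf_p|g-p|_k(x),
\]
the infimum being over all polynomials $p$.
We say that $g$ is \emph{flat} at $x$ if $|g|_j(x)=0$ for all $j<k$.
Both $|g|_k(x)$ and $\osc g(x)$ are seminorms in $g$ and upper semi-continuous in $x$.
If $g$ is $C^k$-smooth, then $|g|_k=\norm{D^kg}$ and $\osc g=0$.
The usual estimates for products and compositions hold; in particular $|\vp g|_j\le\sum_l\binom jl|\vp|_l|g|_{j-l}$ for $j\le k$.

\begin{fact}\label{f:basic}
Let $g\in\E^k(\Omega;Y)$.
\begin{itemize}
\item[(a)] If $\Omega$ is convex and $|g|_k\le M$, then $g_j=D^jg$ satisfy
\begin{equation}\label{e:taylor}
\Bigl\|g_j(y)-\sum_{l=0}^{k-1-j}\frac1{l!}g_{j+l}(x)[(y-x)^l,\cdot,\dots,\cdot]\Bigr\|\le M\norm{y-x}^{k-j},\qquad j<k,
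\end{equation}
for $x,y\in\Omega$.
Conversely, if a $(k-1)$-jet $(g_j)$ on $\Omega$ satisfies \eqref{e:taylor}, then $g_0\in\E^k(\Omega;Y)$, $D^jg_0=g_j$, and $|g_0|_k\le M$.
\item[(b)] $\osc(\vp g)\le|\vp|\osc g$ for every $\vp\in C^k(\Omega)$.
\item[(c)] If $\osc g=0$ on $\Omega$, then $g\in C^k(\Omega;Y)$.
\item[(d)] If $g$ is flat at $a$ and $|g|_k\le M$ on $U(a,2\de)\subset\Omega$, then $\tilde g(x)=\chi(\norm{x-a}^2/\de^2)g(x)$, extended by zero, belongs to $\E^k(X;Y)$, equals $g$ on $U(a,\de)$, and satisfies $|\tilde g|_k\le C_0M$. Here $C_0\ge1$ depends only on $k$.
\end{itemize}
\end{fact}
\begin{proof}
(a) follows from the Taylor formula and the definition of the derivative, and (d) follows from (a) and the Leibniz rule.
In the definition of $\osc g(x)$ we may assume that $g-p$ is flat at $x$.
Then $|\vp g-\vp p|_k(x)\le|\vp(x)|\,|g-p|_k(x)$, which gives (b).

For (c) take polynomials with $|g-p_n|_k(x)\to0$.
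The sequence $D^kp_n(x)$ is Cauchy, so there is a polynomial $p$ of degree at most $k$ with $|g-p|_k(x)=0$.
Thus $D^kg(x)$ exists for every $x\in\Omega$, and $\norm{D^kg(y)-D^kg(x)}\le|g-p|_k(y)\to0$ as $y\to x$.
\end{proof}

It follows from (a) that if $\sum_n\sup_B|u_n|_j<\infty$ for all $j\le k$ on an open ball $B$, then $\sum u_n\in\E^k(B;Y)$ and $|\sum u_n|_j\le\sum\sup_B|u_n|_j$ on $B$.

\begin{lemma}\label{l:glue}
Let $\mathcal V$ be an open covering of $\Omega$ and let $\ve\colon\Omega\to(0,+\infty)$ be continuous.
There are a locally finite $C^\infty$-smooth partition of unity $\{\vp_i\}_{i\in\N}$ on $\Omega$, sets $V_i\in\mathcal V$ with $\supp\vp_i\subset V_i$, and numbers $\eta_i>0$ with the following property.
If $u_i\in\E^k(V_i;Y)$ and $|u_i|_j\le\eta_i$ for $j<k$, then $u=\sum\vp_iu_i$ satisfies $|u|_j\le\ve$ for $j<k$ and $|u|_k\le\ve+\sum\vp_i|u_i|_k$.
\end{lemma}
\begin{proof}
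Cover $\Omega$ by balls $U(x_i,\de_i)$, $i\in\N$, such that $U(x_i,2\de_i)$ lies in $\Omega$ and in some $V_i\in\mathcal V$, and $\ve\ge\ve_i>0$ on it.
Put $\psi_i(x)=\chi(\norm{x-x_i}^2/\de_i^2)$ and $\vp_i=\psi_i\prod_{l<i}(1-\psi_l)$.
This is a locally finite partition of unity and each $\vp_i$ has bounded derivatives.
Hence for $\eta_i$ small enough $|\vp_iu_i|_j\le2^{-i}\ve_i$ for $j<k$ and $|\vp_iu_i|_k\le2^{-i}\ve_i+\vp_i|u_i|_k$.
\end{proof}

\section{Smoothing of $C^{k-1,1}$-smooth mappings}\label{s:smooth}

In this section $k$ and $Y$ are arbitrary.
Let $P_n$, $n\ge0$, be the projection of $X$ onto the first $n$ coordinates and let $Q_n=I-P_n$.
The use of functions of $\norm{Q_nx}$ to obtain locally finite-dimensional constructions goes back to \cite{M}.

\begin{lemma}\label{l:tubes}
Let $r>0$ and $G_n=\{x\in X;\ \norm{Q_nx}<2r\}$, $n\ge0$.
There is a locally finite $C^\infty$-smooth partition of unity $\{\psi_n\}_{n\ge0}$ on $X$ with $\supp\psi_n\subset G_n$ and the following property.
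If $w_n\in\E^k(G_n;Y)$ and $|w_n|_j\le r^{k-j}$ for $j\le k$, then $|\sum\psi_nw_n|_j\le Cr^{k-j}$ for $j\le k$.
\end{lemma}
\begin{proof}
By scaling we may assume that $r=1$.
Put $\chi_n(x)=\chi(\norm{Q_nx}^2)$, $\chi_{-1}=0$, and $\psi_n=\chi_n-\chi_{n-1}\ge0$.
Every point has a neighbourhood on which $\chi_n=1$ for all large $n$.
So this is a locally finite partition of unity, and $\supp\psi_n\subset G_n$.

Fix $x\in X$, $\norm v\le1$, and $j\le k$.
Then $D^j\chi_n(x)[v^j]=\Xi(s_n)$, where
\[
s_n=\bigl(\norm{Q_nx}^2,\langle Q_nx,v\rangle,\norm{Q_nv}^2\bigr),\qquad
\Xi(a,b,c)=\frac{d^j}{dt^j}\chi(a+2bt+ct^2)\Big|_{t=0}.
\]
Let $m\ge0$ be the first index with $\norm{Q_mx}^2<2$.
For $n<m$ we have $\Xi(s_n)=0$.
For $n\ge m$ the points $s_n$ lie in $[-2,2]^3$, and $\sum_{n>m}\norm{s_n-s_{n-1}}_1=\sum_{n>m}(x_n^2+|x_nv_n|+v_n^2)\le5$.
As $\Xi$ is smooth, $\sum_n|D^j\psi_n(x)[v^j]|\le C$.
The polarisation formula now gives
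\[
\sum_n\bigl|D^j\psi_n(x)[v_1,\dots,v_j]\bigr|\le C\quad\text{whenever }\norm{v_l}\le1.
\]
For $w=\sum\psi_nw_n$ the Leibniz rule yields $|w|_j\le C$, $j<k$.
It also shows that for unit vectors $v_l$ and $y^*\in Y^*$ the locally Lipschitz function $t\mapsto y^*(D^{k-1}w(x+tv_k)[v_1,\dots,v_{k-1}])$ has derivative bounded by $C$ almost everywhere.
Hence $|w|_k\le C$.
\end{proof}

We do not attempt to remove the oscillation of the $k$th derivative at once, but only to reduce it by a fixed factor.
To this end we contract the tail variables by a factor of order $\mu$ and extrapolate back, in the manner of the Lichtenstein--Hestenes reflection.
The extrapolation costs $\mu^{1-k}$, while the contraction gains $\mu^k$.

\begin{lemma}\label{l:reduce}
Let $f\in\E^k(X;Y)$ have bounded support and let $|f|_k\le1$.
For every $r>0$ there is $g\in\E^k(X;Y)$ such that $|g-f|_j\le Cr^{k-j}$ for $j\le k$ and $\osc g\le\frac1{8C_0}$.
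\end{lemma}
\begin{proof}
Put $\mu=(8C_0k^{k+1})^{-1}$, $t_i=i\mu$, and $c_i=\prod_{l\ne i}\frac{1-t_l}{t_i-t_l}$, where $i,l\in\{0,\dots,k-1\}$.
Then $\sum c_iq(t_i)=q(1)$ for every polynomial $q$ on $\R$ of degree less than $k$.
Since $|c_i|\le\mu^{1-k}$, we have $\sum|c_i|t_i^k\le\frac1{8C_0}$.

Fix $n\ge0$.
Let $f_n$ be the convolution of $f$, in the first $n$ variables, with a smooth compactly supported probability density ($f_0=f$).
All $D^jf$, $j<k$, are Lipschitz, so we can arrange that $|f_n-f|_j\le r^{k-j}$ for $j<k$.
Moreover $|f_n|_k\le1$, and the partial derivatives $\partial_lf_n$, $l\le n$, have Lipschitz derivatives of all orders less than $k$.
Put
\[
L_i=P_n+t_iQ_n,\qquad g_n=\sum_{i=0}^{k-1}c_i\,f_n\circ L_i.
\]

Let $x\in G_n$ and let $p$ be the Taylor polynomial of $f_n$ at $x$ of order $k-1$.
Then $\sum c_i\,p\circ L_i=p$, so $g_n-f_n=\sum c_i(f_n-p)\circ L_i-(f_n-p)$.
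As $\norm{L_i}\le1$ and $\norm{L_ix-x}\le2r$, Fact~\ref{f:basic}(a) gives $|g_n-f|_j\le Cr^{k-j}$ on $G_n$ for $j\le k$.

Next, for a fixed $x$ and all $y\in X$,
\[
f_n(L_iy)=f_n(P_nx+t_iQ_ny)+\sum_{l=1}^n(y_l-x_l)\int_0^1\partial_lf_n\bigl(P_nx+sP_n(y-x)+t_iQ_ny\bigr)\,ds.
\]
As a mapping of $y$ the first term has $|\cdot|_k\le t_i^k$.
The integrals belong to $\E^k(X;Y)$ and their coefficients vanish at $x$.
So $\osc(f_n\circ L_i)(x)\le t_i^k$ by Fact~\ref{f:basic}(b), and therefore $\osc g_n\le\frac1{8C_0}$.
By Lemma~\ref{l:tubes} and Fact~\ref{f:basic}(b) we may take $g=\sum\psi_ng_n$.
\end{proof}

\begin{theorem}\label{t:smooth}
Let $f\in\E^k(\Omega;Y)$ and let $\ve,\om\colon\Omega\to(0,+\infty)$ be continuous with $\osc f<\om$.
Then there is $g\in C^k(\Omega;Y)$ such that $|g-f|_j\le\ve$ for $j<k$ and $|g-f|_k\le C\om$.
In particular, if $D^{k-1}f$ is $L$-Lipschitz, then $g$ can be found with $\norm{D^kg}\le CL$.
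\end{theorem}
\begin{proof}
We first find $u\in\E^k(\Omega;Y)$ with
\begin{equation}\label{e:step}
|u|_j\le\ve/2\quad(j<k),\qquad|u|_k\le C\om,\qquad\osc(f+u)<\om/2.
\end{equation}
For $a\in\Omega$ choose a polynomial $p$ and $\de>0$ such that $f-p$ is flat at $a$, and $|f-p|_k<\om(a)<2\om$ on $U(a,2\de)\subset\Omega$.
By Fact~\ref{f:basic}(d) there is $f_a$ with bounded support, equal to $f-p$ on $V_a=U(a,\de)$, such that $|f_a|_k\le C_0\om(a)$.
Lemma~\ref{l:reduce} provides for each $r>0$ a mapping $u_{a,r}$ with $|u_{a,r}|_j\le C\om(a)r^{k-j}$ and $\osc(f_a+u_{a,r})\le\om(a)/8$.
Thus $|u_{a,r}|_k\le C\om$ and $\osc(f+u_{a,r})<\om/2$ on $V_a$.

Apply Lemma~\ref{l:glue} to the covering $\{V_a\}$ and the function $\min\{\ve/2,\om\}$, and put $u=\sum\vp_iu_{a_i,r_i}$ with $r_i$ small enough.
Since $f+u=\sum\vp_i(f+u_{a_i,r_i})$, we obtain \eqref{e:step} using Fact~\ref{f:basic}(b).

Repeating this step with $\ve$ and $\om$ halved each time we get $u_1,u_2,\dots$ such that $|u_m|_j\le2^{-m}\ve$ for $j<k$, $|u_m|_k\le C2^{-m}\om$, and $\osc(f+u_1+\dots+u_m)<2^{-m}\om$.
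The mapping $g=f+\sum u_m$ satisfies the required estimates, and $\osc g\le C2^{-m}\om$ for every $m$.
So $g$ is $C^k$-smooth by Fact~\ref{f:basic}(c).
For the last statement take $\om=2L$ (or $g=f$ if $L=0$).
\end{proof}

\begin{corollary}\label{c:off}
Let $g\in\E^k(X;Y)$ and $\osc g=0$ on $A$.
Then there is $F\in C^k(X;Y)$ such that $|F-g|_j=0$ on $A$ for $j\le k$, and $\sup\norm{D^kF}\le C\sup|g|_k$.
\end{corollary}
\begin{proof}
Put $\Omega=X\setminus A$, $d=\dist(\cdot,A)$, and $M=\sup|g|_k$; we may assume that $M\in(0,+\infty]$.
Each $x\in\Omega$ has a neighbourhood $V_x\subset U(x,d(x)/2)$ on which $\osc g<m_x:=\osc g(x)+d(x)$.
With a subordinated partition of unity put $\om=\min\{2M,\sum\vp_im_{x_i}\}$, so that $\osc g<\om$ on $\Omega$.
If $y\in V_x$ and $a\in A$, then $\norm{x-a}\le2\norm{y-a}$.
By the upper semi-continuity of $\osc g$ it follows that $\om(y)\to0$ as $y\to a$, $y\in\Omega$.

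Theorem~\ref{t:smooth} gives $u$ on $\Omega$ such that $g+u$ is $C^k$-smooth there, $|u|_j\le d^2$ for $j<k$, and $|u|_k\le C\om$.
Extended by zero, $u$ is $C^{k-1}$-smooth on $X$ and flat on $A$.
If $B$ is a ball and $\om\le\eta$ on $B\cap\Omega$, then $D^{k-1}u$ is $C\eta$-Lipschitz on $B$: a segment that meets $A$ can be split at its first and last point in $A$.
Hence $u\in\E^k(X;Y)$ and $|u|_k=0$ on $A$.
Now Fact~\ref{f:basic}(c) applies to $F=g+u$.
\end{proof}

\section{Flat mappings}\label{s:flat}

We call the pair $(k,Y)$ \emph{admissible} if $k\le2$, or if $k=3$ and $Y=\R$.
Given a mapping $h$ that is flat on $A$, we look for a small mapping that coincides with $h$ near $A$.

For $k=3$ we use a variant of the Moreau envelope $\inf_z\bigl(h(z)+\frac1{2t}\norm{z-x}^2\bigr)$.
The real envelope can lose smoothness when $-1/t$ meets the spectrum of the Hessian of $h$.
A non-real parameter never meets this spectrum, however large the Hessian is.
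The infimum then has to be replaced by a critical value of an approximate complexification of $h$, a device familiar from the stationary phase method with complex phase \cite{MS}.

Let $X_\Cx$ be the complexified Hilbert space and let $(\cdot,\cdot)$ be the complex \emph{bilinear} extension of the inner product of $X$.
For $h\in\E^3(X;\R)$ and $\la\in\Cx\setminus\R$ with $|\la|=1$ we write
\[
\xi=\nabla h,\qquad H=D\xi,\qquad b=|\im\la|,\qquad R_\la=(H-\la)^{-1},\qquad\tau=\norm{R_\la\xi}.
\]
Apart from $b$, all of these are functions of $x\in X$.
The operator $H(x)$ is extended to a self-adjoint operator on $X_\Cx$, so $\norm{R_\la}\le1/b$.

\begin{lemma}\label{l:moreau}
For every sufficiently small absolute constant $c>0$ the following holds.
Let $h\in\E^3(X;\R)$, $|h|_3\le1$, and $\Omega_\la=\{x\in X;\ \tau(x)<cb\}$.
There is $M_\la\in\E^3(\Omega_\la;\Cx)$ such that $|M_\la|_j\le Cb^{-3}$ for $j=1,2,3$, and
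\begin{equation}\label{e:expand}
\begin{aligned}
\bigl|M_\la-h+\tfrac12(R_\la\xi,\xi)\bigr|&\le C\tau^3,\\
\norm{\nabla M_\la-\xi+HR_\la\xi}&\le C\tau^2/b,\\
\norm{D\nabla M_\la-H+H^2R_\la}&\le C\tau/b^2,
\end{aligned}
\end{equation}
with $C$ independent of $c$.
The derivatives $D^jM_\la(x)$, $j\le2$, are continuous in $(\la,x)$.
If $h$ is $C^3$-smooth, then so is $M_\la$ and the continuity holds also for $j=3$.
\end{lemma}
\begin{proof}
For $p,q\in X$ put
\[
\hat h(p+iq)=2h(p)-\tfrac{1-i}2\,h(p+q)-\tfrac{1+i}2\,h(p-q).
\]
Applied to a polynomial of degree at most $2$, this formula gives its complexification.
Hence the second-order Taylor polynomial of $\hat h$ at a real point $x$ is $w\mapsto h(x)+(\xi(x),w)+\frac12(H(x)w,w)$.
Here and below all derivatives are taken over $\R$.

Fix $\gamma\in\{1,-i\}$ and define $\Gamma\colon X_\Cx\to X_\Cx$ by $D(\re\gamma\hat h)(z)[\zeta]=\re\gamma(\Gamma(z),\zeta)$.
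Then $D\Gamma$ is $K$-Lipschitz for an absolute constant $K\ge1$, and $\Gamma(x)=\xi(x)$, $D\Gamma(x)=H(x)$ for $x\in X$.
The critical points of
\[
\Phi(x,z)=\re\gamma\bigl(\hat h(z)-\tfrac\la2(z-x,z-x)\bigr)
\]
in the variable $z$ are the solutions of $\Gamma(z)=\la(z-x)$.
With $z=x+w$ and $N(w)=\Gamma(x+w)-\xi(x)-H(x)w$ this equation reads
\[
w=-R_\la\xi-R_\la N(w).
\]
We have $N(0)=0$ and $\norm{DN(w)}\le K\norm w$.
Let $c\le\frac1{4K}$ and $x\in\Omega_\la$.
Then the right-hand side is a $\frac12$-contraction of the ball $\norm w\le2cb$ into its interior.
Its fixed point $w=w(x)$ satisfies $\norm w\le2\tau$, and $e:=w+R_\la\xi=-R_\la N(w)$ satisfies $\norm e\le C\tau^2/b$.

Put $z(x)=x+w(x)$ and $B(x)=D\Gamma(z(x))-\la$.
Since $\norm{B-(H-\la)}\le2K\tau\le b/2$, the operator $B$ is invertible, $\norm{B^{-1}}\le2/b$, and $\norm{B^{-1}-R_\la}\le C\tau/b^2$.
By the Implicit function theorem and the uniqueness of the fixed point, $z$ is $C^1$-smooth in $(\la,x)$, and $C^2$-smooth if $h\in C^3(X)$.
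Differentiating $\Gamma(z)=\la(z-x)$ in $x$ we get
\[
Dz=-\la B^{-1}|_X.
\]
Thus $\norm{Dz}\le2/b$ and $Dz$ is locally $8Kb^{-3}$-Lipschitz.
Note that these bounds do not involve $\norm H$.

Let $m_\gamma(x)=\Phi(x,z(x))$.
As $z(x)$ is a critical point, $\nabla m_\gamma=\re(\gamma\la w)$ and $D\nabla m_\gamma=\re\bigl(\gamma\la(Dz-I)\bigr)$.
Therefore $|m_\gamma|_j\le Cb^{-3}$ for $j=1,2,3$.
Using $-\la R_\la=I-HR_\la$ we obtain
\[
\norm{\la w-\xi+HR_\la\xi}\le C\tau^2/b,\qquad\norm{\la(Dz-I)-H+H^2R_\la}\le C\tau/b^2.
\]
Finally, up to an error $C\tau^3$, the value $m_\gamma$ is the real part of $\gamma$ times
\[
h+(\xi,w)+\tfrac12((H-\la)w,w)=h-\tfrac12(R_\la\xi,\xi)+\tfrac12((H-\la)e,e),
\]
and $|((H-\la)e,e)|\le\norm{N(w)}\cdot3\tau\le C\tau^3$.
It remains to put $M_\la=m_1+im_{-i}$.
\end{proof}

We now recover $h$ from its envelopes by the Cauchy formula.
The growth of the estimates near the real axis is absorbed by a weight vanishing there, as in the Dyn'kin--Helffer--Sjöstrand functional calculus.

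\begin{lemma}\label{l:trunc}
Let $(k,Y)$ be admissible and let $h\in\E^k(X;Y)$ be flat on $A$ with $|h|_k\le1$.
For every $r>0$ there is $u\in\E^k(X;Y)$ such that $u=h$ on a neighbourhood of $A$ and $|u|_j\le Cr^{k-j}$ for $j\le k$.
If $h$ is $C^k$-smooth, then so is $u$.
\end{lemma}
\begin{proof}
Considering $r^{-k}h(rx)$ we may assume that $r=1$.

Let $k\le2$ and put $d=\min\{\dist(\cdot,A),3\}$.
By \cite{LL}, every bounded $1$-Lipschitz function on $X$ is within $\frac14$ of a $1$-Lipschitz function whose derivative is Lipschitz with an absolute constant.
Together with Theorem~\ref{t:smooth} this gives $\tilde d\in C^2(X)$ with $|\tilde d-d|\le\frac12$ and $|\tilde d|_1,|\tilde d|_2\le C$.
Since $|h|_j\le\dist(\cdot,A)^{k-j}$, we may take $u=(\chi\circ\tilde d)h$.
From now on let $k=3$ and $Y=\R$.

\emph{Step 1: making the envelopes global.}
By the spectral theorem $\im(R_\la\xi,\xi)=\tau^2\im\la$.
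So by \eqref{e:expand}, if $c$ is small enough, the function $W_\la=-2\im M_\la/\im\la$ satisfies
\begin{equation}\label{e:W}
\tau^2/2\le W_\la\le2\tau^2\quad\text{on }\Omega_\la,
\end{equation}
and moreover $|M_\la-h|<\frac12$ at the points of $\Omega_\la$ where $\norm\xi<c$.
We fix such a $c\le1$ and put
\[
E_\la=\chi\Bigl(\frac{8W_\la}{c^2b^2}\Bigr)\,\chi\bigl(|M_\la|^2\bigr)\,M_\la\quad\text{on }\Omega_\la,\qquad E_\la=0\quad\text{elsewhere}.
\]
The first factor vanishes where $\tau^2\ge c^2b^2/2$, so $E_\la\in\E^3(X;\Cx)$.
It equals $1$ where $\tau\le cb/4$.
On $\Omega_\la$ we have $E_\la=\Theta\circ M_\la$, where $\Theta\colon\Cx\to\Cx$ and its derivatives up to order $3$ are bounded by $Cb^{-9}$.
Hence
\begin{equation}\label{e:E}
|E_\la|_j\le Cb^{-18}\quad\text{on }X,\qquad j\le3.
\end{equation}

Put $\rho=\norm\xi$ and $G=\{x\in X;\ |h|<\frac12,\ \rho<c,\ \norm H<\frac12\}$.
This is an open set containing $A$.
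We claim that on $G$
\begin{equation}\label{e:Eexp}
\begin{aligned}
\bigl|E_\la-h+\tfrac12(R_\la\xi,\xi)\bigr|&\le Cb^{-24}\rho^3,\\
\norm{\nabla E_\la-\xi+HR_\la\xi}&\le Cb^{-24}\rho^2,\\
\norm{D\nabla E_\la-H+H^2R_\la}&\le Cb^{-24}\rho.
\end{aligned}
\end{equation}
Indeed, where $\rho<cb^2/4$ we have $\tau\le\rho/b<cb/4$ and $|M_\la|<1$, so $E_\la=M_\la$ and \eqref{e:expand} applies.
At the other points of $G$ the left-hand sides are at most $Cb^{-18}$ by \eqref{e:E}, while $\rho\ge\rho^2\ge\rho^3\ge(c/4)^3b^6$.

\emph{Step 2: averaging.}
Let $\sigma$ be the normalised Lebesgue measure on the unit circle and let $q(\la)=(1-\la^{-2})^{24}$, so that $|q(\la)|=(2b)^{24}$.
Put
\[
u_0=\re\int q(\la)E_\la\,d\sigma(\la).
\]
By \eqref{e:E} and the continuity in Lemma~\ref{l:moreau} we may differentiate twice under the integral sign, $u_0\in\E^3(X;\R)$, and $|u_0|_j\le C$ for $j\le3$.
If $h\in C^3(X)$, then $u_0\in C^3(X)$ by the Dominated convergence theorem.

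We have $\int q\,d\sigma=1$.
On $G$ also $\int qR_\la\,d\sigma=0$, because $R_\la=-\sum_{m\ge0}\la^{-m-1}H^m$ there and $q$ is a polynomial in $\la^{-1}$.
Integrating \eqref{e:Eexp} against $q$ we conclude that $v=h-u_0$ satisfies
\begin{equation}\label{e:v}
|v|_j\le C\rho^{3-j}\quad\text{on }G,\qquad j\le3,
\end{equation}
the case $j=3$ being clear from $|h|_3\le1$ and $|u_0|_3\le C$.

\emph{Step 3: cutting off the error.}
By \eqref{e:v} the error is controlled by the gradient of $h$ alone, and for the gradient we do have cut-off functions.
Take $\la=i$ and $W=W_i$.
On $G$ we have $\rho/2\le\tau\le\rho$.
So $G\subset\Omega_i$ and $\rho^2/8\le W\le2\rho^2$ on $G$ by \eqref{e:W}.
By Lemma~\ref{l:moreau} also $|W|_1\le C\rho$ and $|W|_2,|W|_3\le C$ on $G$.

For $0<s\le1$ the function $\theta_s=\chi(W/s^2)$ on $G$ therefore equals $1$ near $A$, vanishes where $\rho\ge4s$, and satisfies $|\theta_s|_j\le Cs^{-j}$.
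By \eqref{e:v} we get $|\theta_sv|_j\le Cs^{3-j}$ on $G$ for $j\le3$.
Apply Lemma~\ref{l:glue} to the covering $\{G,X\setminus A\}$ with $\ve=1$, using $\theta_{s_i}v$ with $s_i$ small on $G$, and zero on $X\setminus A$.
We obtain $u_1$ with $|u_1|_j\le C$ for $j\le3$, and by the local finiteness $u_1=v$ near $A$.
Then $u=u_0+u_1$ has all the required properties.
\end{proof}

\begin{proposition}\label{p:local}
Let $(k,Y)$ be admissible and let $h\in\E^k(X;Y)$ be flat on $A$.
Let $\om\colon X\to(0,+\infty)$ be continuous with $|h|_k<\om$ on $A$.
Then there is $u\in\E^k(X;Y)$ such that $u=h$ on a neighbourhood of $A$ and $|u|_j\le C\om$ on $X$ for $j\le k$.
If $h$ is $C^k$-smooth, then so is $u$.
\end{proposition}
\begin{proof}
For $a\in A$ choose $\de>0$ such that $|h|_k<\om(a)<2\om$ on $U(a,2\de)$, and put $V_a=U(a,\de)$.
The mapping $\tilde h$ from Fact~\ref{f:basic}(d) is flat on $A$.
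So Lemma~\ref{l:trunc} gives for each $r>0$ a mapping $u_{a,r}$ that equals $h$ near $A\cap V_a$ and satisfies $|u_{a,r}|_j\le C\om(a)r^{k-j}$.
Now apply Lemma~\ref{l:glue} with $\ve=\om$ to the covering consisting of the sets $V_a$ and $X\setminus A$, using $u_{a_i,r_i}$ with $r_i$ small on the former and zero on the latter.
\end{proof}

\begin{theorem}\label{t:flat}
Let $(k,Y)$ be admissible and let $h\in C^k(X;Y)$ satisfy $D^jh=0$ on $A$ for $j\le k$.
For every continuous $\ve\colon X\to(0,+\infty)$ there is $g\in C^k(X;Y)$ that vanishes on a neighbourhood of $A$ and satisfies $\norm{D^jg-D^jh}\le\ve$ on $X$ for $j\le k$.
\end{theorem}
\begin{proof}
Take $g=h-u$, where $u$ is given by Proposition~\ref{p:local} with $\om=\ve/C$.
\end{proof}

\section{The extension theorems}

The first condition below is modelled on the Glaeser refinements of \cite{F}, except that the number of points is not bounded.

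\begin{definition}
Let $\jet$ be a $k$-jet on $A$.
We say that $\jet$ satisfies condition (F$_k$) if for every $a\in A$ and $\ve>0$ there is $\de>0$ with the following property:
for each finite $S\subset A\cap U(a,\de)$ some $g\in C^k(U(a,\de);Y)$ with $\norm{D^kg-f_k(a)}\le\ve$ extends $\jet$ from $S$.

We say that $\jet$ satisfies condition (L$_k$) if $f_k$ is continuous and for every $a\in A$ and $\ve>0$ there are $\de>0$ and $g\in\E^k(U(a,\de);Y)$ such that $|g-T_a|_k\le\ve$, and $D^jg=f_j$ on $A\cap U(a,\de)$ for $j<k$.
\end{definition}

\begin{lemma}\label{l:limit}
Let $Y$ be a dual space, $\jet$ a $k$-jet on $A$, and $E\subset A\cap\Omega$.
For each finite $S\subset E$ let $g_S\in C^k(\Omega;Y)$ extend $\jet$ from $S$.
Fix an ultrafilter on the finite subsets of $E$ that refines the order filter.
Let $B\subset\Omega$ be an open convex set meeting $E$ and let $p$ be a polynomial such that $|g_S-p|_k\le M$ on $B$ for all sufficiently large $S$.
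Then the pointwise weak$^*$ limit $g$ of $g_S$ along the ultrafilter exists on $B$, $g\in\E^k(B;Y)$, $|g-p|_k\le M$, and $D^jg=f_j$ on $E\cap B$ for $j<k$.
\end{lemma}
\begin{proof}
The jets of $g_S-p$ eventually satisfy \eqref{e:taylor} on $B$, and they are eventually constant at each point of $E\cap B$.
Hence for $y\in B$ and $j<k$ the derivatives $D^j(g_S-p)(y)$ are eventually bounded and have pointwise weak$^*$ limits.
These limits again satisfy \eqref{e:taylor}, and we use Fact~\ref{f:basic}(a).
\end{proof}

\begin{theorem}\label{t:main}
Let $k=3$ and $Y=\R$, or let $k\le2$ and let $Y$ be a dual Banach space.
For a $Y$-valued $k$-jet $\jet$ on a closed set $A\subset\ell_2$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $\jet$ is extendable.
\item[(ii)] Whenever $x_n\in A$ and $x_n\to x$, some $F\in C^k(X;Y)$ extends $\jet$ from $\{x,x_1,x_2,\dots\}$.
\item[(iii)] $\jet$ satisfies \textup{(F$_k$)}.
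\item[(iv)] $\jet$ satisfies \textup{(L$_k$)}.
\end{itemize}
Suppose that they hold, and that $M>0$ is such that from each finite subset of $A$ the jet $\jet$ is extended by some $g\in C^k(X;Y)$ with $\norm{D^kg}\le M$.
Then $\jet$ has an extension $F$ from $A$ with $\norm{D^kF}\le CM$.

The equivalence of \textup{(i)} and \textup{(iv)} holds for every admissible pair $(k,Y)$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii) and (iv).

(ii)$\Rightarrow$(iii)
Suppose that (F$_k$) fails for some $a$ and $\ve$, and let $S_n\subset A\cap U(a,\frac1n)$ be a finite set witnessing this for $\de=\frac1n$.
The set $\{a\}\cup\bigcup S_n$ can be arranged into a sequence converging to $a$.
If $F$ extends $\jet$ from it, then $\norm{D^kF-f_k(a)}\le\ve$ on $U(a,\frac1n)$ for large $n$.
This contradicts the choice of $S_n$.

(iii)$\Rightarrow$(iv)
One-point sets $S$ show that $f_k$ is continuous.
The rest is Lemma~\ref{l:limit} with $B=\Omega=U(a,\de)$ and $p=T_a$.

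(iv)$\Rightarrow$(i)
Fix $n\in\N$.
For each $a\in A$ let $V_a=U(a,\de)$ and $g_a$ be given by (L$_k$) with $\ve=2^{-n-2}$, where $\de$ is so small that $\norm{f_k-f_k(a)}\le2^{-n-2}$ on $A\cap V_a$.
For $x\in A\cap V_a$ the mapping $g_a-T_x$ is then flat at $x$, and $|g_a-T_x|_k(x)\le2^{-n-1}$.
Take a locally finite smooth partition of unity subordinated to the sets $V_a$ and $X\setminus A$.
Put $G_n=\sum\vp_ig_{a_i}$, omitting the terms that belong to $X\setminus A$.
Near $x\in A$ we have $G_n-T_x=\sum\vp_i(g_{a_i}-T_x)$.
Because of the flatness, the derivatives of $\vp_i$ do not contribute to the Leibniz estimate at $x$.
Thus
\begin{equation}\label{e:Gn}
\text{$G_n-T_x$ is flat at $x$\quad and\quad}|G_n-T_x|_k(x)\le2^{-n-1}\qquad\text{for every }x\in A.
\end{equation}

Consequently $h_n=G_{n+1}-G_n$ is flat on $A$ and $|h_n|_k<2^{-n}$ on $A$.
We have no control of $h_n$ away from $A$.
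However, Proposition~\ref{p:local} gives $u_n\in\E^k(X;Y)$ such that $u_n=h_n$ near $A$ and $|u_n|_j\le C2^{-n}$ on the whole of $X$ for $j\le k$.
Put $g=G_1+\sum_nu_n\in\E^k(X;Y)$.
For every $m$ we have $g=G_m+\sum_{n\ge m}u_n$ on a neighbourhood of $A$.
So by \eqref{e:Gn}, $|g-T_x|_j(x)\le C2^{-m}$ for $x\in A$ and $j\le k$.
Hence $|g-T_x|_j(x)=0$, and in particular $\osc g=0$ on $A$.
The mapping $F$ from Corollary~\ref{c:off} extends $\jet$ from $A$.

For the estimate, let $F_0$ be any extension.
Lemma~\ref{l:limit} with $B=X$ and $p=0$ gives $g_0\in\E^k(X;Y)$ such that $|g_0|_k\le M$ and $h=F_0-g_0$ is flat on $A$.
Since $\norm{f_k}\le M$, we have $|h|_k<3M$ on $A$.
Let $u$ be given by Proposition~\ref{p:local} with $\om=3M$.
Then $g_0+u=F_0$ near $A$ and $|g_0+u|_k\le CM$, so it suffices to apply Corollary~\ref{c:off}.
\end{proof}

For real jets the criterion can be stated without any reference to extensions.
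Let $\mathcal D(E)$, $E\subset X$, be the linear span of the functionals $(g_0,\dots,g_{k-1})\mapsto g_j(x)[v_1,\dots,v_j]$, where $x\in E$, $j<k$, and $v_l\in X$, on the space of all real $(k-1)$-jets on $X$.
Its elements act naturally on jets defined only on $E$, and on smooth functions.
By a \emph{remainder} we mean an element of $\mathcal D(X)$ of the form
\[
(g_0,\dots,g_{k-1})\mapsto\frac1{\norm{y-x}^{k-j}}\Bigl(g_j(y)[v_1,\dots,v_j]-\sum_{l=0}^{k-1-j}\frac1{l!}g_{j+l}(x)[(y-x)^l,v_1,\dots,v_j]\Bigr),
\]
where $x\ne y$ are points of $X$, $j<k$, and $\norm{v_l}\le1$.

\begin{definition}
A real $k$-jet $\jet$ on $A$ satisfies condition (W$_k^\Sigma$) if $f_k$ is continuous and for every $a\in A$ and $\ve>0$ there is $\de>0$ such that
\[
|\Lambda(\jet)-\Lambda(T_a)|\le\ve\sum_{i=1}^N|c_i|
\]
whenever $\Lambda_1,\dots,\Lambda_N$ are remainders, $c_i\in\R$, and $\Lambda=\sum_{i=1}^Nc_i\Lambda_i$ belongs to $\mathcal D(A\cap U(a,\de))$.
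\end{definition}

The individual remainders may involve points outside $A$, provided that these cancel in the sum.
If only single remainders with $x,y\in A\cap U(a,\de)$ are allowed, we obtain Whitney's condition (W$_k$).
Indeed, $\Lambda(\jet)-\Lambda(T_a)$ then differs from Whitney's normalised remainder of order $k$ by at most $\norm{f_k(x)-f_k(a)}$.

\begin{theorem}\label{t:sums}
Let $k\le3$.
A real $k$-jet on a closed subset of $\ell_2$ is extendable if and only if it satisfies \textup{(W$_k^\Sigma$)}.
\end{theorem}
\begin{proof}
$\Rightarrow$
Let $F$ be an extension and choose $\de$ so that $|F-T_a|_k\le\ve/C_0$ on $U(a,2\de)$.
By Fact~\ref{f:basic}(d) there is $g$ on $X$ with $|g|_k\le\ve$ and $g=F-T_a$ on $U(a,\de)$.
Then $\Lambda(\jet)-\Lambda(T_a)=\sum c_i\Lambda_i(g)$, and $|\Lambda_i(g)|\le\ve$ by \eqref{e:taylor}.

$\Leftarrow$
Given $a$ and $\ve$, take the corresponding $\de$.
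Put $E=A\cap U(a,\de)$ and $\ell(\Lambda)=\Lambda(\jet)-\Lambda(T_a)$ for $\Lambda\in\mathcal D(E)$.
Let $\mathcal R$ be the linear span of all remainders, with the seminorm $\nu(\Lambda)=\inf\{\sum|c_i|;\ \Lambda=\sum c_i\Lambda_i\}$.
By the Hahn--Banach theorem the restriction of $\ell$ to $\mathcal R\cap\mathcal D(E)$ extends to a functional on $\mathcal R$ dominated by $\ve\nu$.
This functional and $\ell$ have a common linear extension $\tilde\ell$ to $\mathcal D(X)$.

For $y\in X$ let $g_j(y)[v_1,\dots,v_j]$ be the value of $\tilde\ell$ at the corresponding evaluation functional.
These forms are symmetric and multilinear.
They are bounded, as we see from $g_j(a)=0$, $j<k$, and the remainders with $x=a$.
The jet $(g_j)$ satisfies \eqref{e:taylor} on $X$ with $M=\ve$.
By Fact~\ref{f:basic}(a) the function $T_a+g_0$ witnesses (L$_k$), and Theorem~\ref{t:main} applies.
\end{proof}

By the examples in \cite{We} and \cite{J} the sums cannot be dispensed with for $k=3$.
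For $k=2$ they can.

\begin{corollary}\label{c:C2}
Let $Y$ be an injective Banach space, e.g.\ $Y=\R$.
A $Y$-valued $2$-jet on a closed subset of $\ell_2$ is extendable if and only if it satisfies Whitney's condition \textup{(W$_2$)}.
\end{corollary}
\begin{proof}
The necessity is standard.
Under (W$_2$) the mapping $f_2$ is continuous, and for $a\in A$ and $\ve>0$ the $1$-jet $(f_0-T_a,f_1-DT_a)$ satisfies \eqref{e:taylor} with $k=2$ and $M=\ve$ on some $A\cap U(a,\de)$.
By Wells's theorem (\cite{We}, see also \cite{ALM}), a real $1$-jet satisfying \eqref{e:taylor} with $k=2$ on a subset of a Hilbert space is the restriction of the jet of a function with a $CM$-Lipschitz derivative, where $C$ is absolute.
By Fact~\ref{f:basic}(a), applied to the coordinatewise extension, the same holds for jets with values in $\ell_\infty(\Gamma)$.
Since $Y$ is complemented in such a space, we obtain (L$_2$) and use Theorem~\ref{t:main}.
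\end{proof}

Section~\ref{s:flat} was needed in order to join extensions obtained separately for each point and each $\ve$.
If the extensions from finite sets are required to meet these demands simultaneously, then Section~\ref{s:smooth} suffices and there is no restriction on the order.

\begin{theorem}\label{t:allk}
Let $k\in\N$ and let $Y$ be a dual Banach space.
A $k$-jet $\jet$ on a closed set $A\subset\ell_2$ is extendable if and only if there are numbers $\de(a,n)>0$, $a\in A$, $n\in\N$, with the following property:
from each finite $S\subset A$ the jet $\jet$ is extended by some $g\in C^k(X;Y)$ such that $\norm{D^kg-f_k(a)}\le\frac1n$ on $U(a,\de(a,n))$ for all $a\in S$ and $n\in\N$.
\end{theorem}
\begin{proof}
The necessity is clear.
Conversely, apply Lemma~\ref{l:limit}, with one ultrafilter, to all the balls $U(a,\de(a,n))$.
On their union $\Omega$ we obtain $g\in\E^k(\Omega;Y)$ with $|g-T_a|_j(a)=0$ for $a\in A$ and $j\le k$.
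Multiply $g$ by a $C^\infty$-smooth function that equals $1$ near $A$ and has support in $\Omega$, and use Corollary~\ref{c:off}.
\end{proof}

The proof of Lemma~\ref{l:trunc} uses the resolvent of the Hessian, for which we have no substitute in higher orders.
This is the only obstacle to extending Theorems~\ref{t:flat}, \ref{t:main}, and~\ref{t:sums} to all $k$ by our method.

\begin{problem}
Does Lemma~\ref{l:trunc} hold for real functions and $k\ge4$?
\end{problem}

\begin{thebibliography}{ALM}
\bibitem[ALM]{ALM}
D.~Azagra, E.~Le Gruyer, and C.~Mudarra,
\emph{Explicit formulas for $C^{1,1}$ and $C^{1,\om}_{\mathrm{conv}}$ extensions of $1$-jets in Hilbert and superreflexive spaces},
J. Funct. Anal.~\textbf{274} (2018), 3003--3032.

\bibitem[F]{F}
C.~Fefferman,
\emph{Whitney's extension problem for $C^m$},
Ann. of Math.~(2) \textbf{164} (2006), 313--359.

\bibitem[G]{G}
C.~S. Guerreiro,
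\emph{Whitney's spectral synthesis theorem in infinite dimensions},
in: Approximation theory and functional analysis, North-Holland, Amsterdam, 1979.

\bibitem[J]{J}
M.~Johanis,
\emph{On Whitney-type extension theorems for $C^{1,+}$, $C^2$, $C^{2,+}$, and $C^3$-smooth mappings between Banach spaces},
arXiv preprint, July 2025.

\bibitem[JZ]{JZ}
M.~Johanis and L.~Zajíček,
\emph{On $C^1$ Whitney extension theorem in Banach spaces},
J. Funct. Anal.~\textbf{289} (2025), 111061.

\bibitem[LL]{LL}
J.-M. Lasry and P.-L. Lions,
\emph{A remark on regularization in Hilbert spaces},
Israel J. Math.~\textbf{55} (1986), 257--266.

\bibitem[M]{M}
N.~Moulis,
\emph{Approximation de fonctions différentiables sur certains espaces de Banach},
Ann. Inst. Fourier (Grenoble)~\textbf{21} (1971), no.~4, 293--345.

\bibitem[MS]{MS}
A.~Melin and J.~Sjöstrand,
\emph{Fourier integral operators with complex-valued phase functions},
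in: Lecture Notes in Math.~459, Springer, Berlin, 1975, 120--223.

\bibitem[Wa]{Wa}
Z.~Wang,
\emph{Whitney-type real-analytic approximation on Banach spaces I: The $C^0$ and $C^1$ cases},
arXiv:2611.12181.

\bibitem[We]{We}
J.~C. Wells,
\emph{Differentiable functions on Banach spaces with Lipschitz derivatives},
J. Differential Geometry~\textbf{8} (1973), 135--152.

\bibitem[Wh1]{Wh1}
H.~Whitney,
\emph{Analytic extensions of differentiable functions defined in closed sets},
Trans. Amer. Math. Soc.~\textbf{36} (1934), 63--89.

\bibitem[Wh2]{Wh2}
H.~Whitney,
\emph{On ideals of differentiable functions},
Amer. J. Math.~\textbf{70} (1948), 635--658.
\end{thebibliography}
\end{document}
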